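\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmAB}{Theorems \ref{thm:abelian} and \ref{thm:stable}}
\newtheorem*{thmC}{Theorem \ref{thm:classification}}
\newtheorem*{corD}{Corollary \ref{cor:goodwillie}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
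\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Ho}{\mathrm{Ho}\,}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\CR}{\mathrm{cr}}
\newcommand{\Ab}{\mathsf{Cat}^{\mathrm{ab}}}
\newcommand{\St}{\mathsf{Cat}^{\mathrm{st}}}
\newcommand{\Cg}{\mathsf{Cat}^{\mathrm{cg}}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Lex}{Lex}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Fam}{Fam}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[The chain rule determines the derivative]{The chain rule determines the derivative: uniqueness and classification for functor calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

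\begin{abstract}
The directional derivative of abelian functor calculus is known to obey the axioms of a cartesian differential category, and Goodwillie calculus is known to obey the axioms of a tangent category. We prove converses to these results. In both the abelian and the stable setting, the homotopy category of functors admits exactly one cartesian differential structure. No naturality, exactness, or continuity of the derivative is assumed. We then classify the tangent bundle functors on all compactly generated $\infty$-categories that have tangent spaces and commute with the formation of diagram categories. Their tangent spaces are necessarily stable, and each is Goodwillie's tangent bundle with coefficients in an idempotent stable $\infty$-category, such as spectra, rational spectra, or $K(n)$-local spectra. In particular, we obtain an axiomatic characterization of Goodwillie calculus that does not mention excision.
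\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Characterizing derivatives}
The derivative of a real function is defined by a limit, but it is nearly determined by an identity. Artstein-Avidan, K\"onig, and Milman \cite{AKM} showed that a non-degenerate operator $\delta\colon C^1(\mathbb R)\to C(\mathbb R)$ with
\[ \delta(f\circ g)=(\delta f\circ g)\cdot\delta g \]
is a power of the derivative, up to a sign and a change of scale.

Derivatives of functors are also defined by constructions. Goodwillie \cite{G} stabilizes a functor, and Johnson and McCarthy \cite{JM} resolve it by its cross effects. That the results obey a chain rule has been proved in increasing generality by Klein and Rognes \cite{KR}, Arone and Ching \cite{AC}, and Blans and Blom \cite{BB}.

Bauer, Johnson, Osborne, Riehl, and Tebbe \cite{BJORT} asked what justifies calling these constructions derivatives. They answered that the abelian directional derivative
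\[ \nabla F(V;X)=D_1\bigl(F(X\oplus-)\bigr)(V) \]
satisfies the axioms for a \emph{cartesian differential category} of Blute, Cockett, and Seely \cite{BCS}. Bauer, Burke, and Ching \cite{BBC} later showed that Goodwillie calculus satisfies an $\infty$-categorical form of the axioms for a \emph{tangent category} \cite{CC}. These are existence theorems. They leave open whether functors can be differentiated in other ways, and so whether excision and stabilization are essential to the subject. This is the question we address.

\subsection{Derivatives in abelian and stable functor calculus}
We work in two settings, defined in \S\ref{sec:contexts}. The first, $\Ab$, is the category of \cite{BJORT} enlarged to allow infinite sums and homotopy coherent functors. The second, $\St$, consists of compactly generated stable $\infty$-categories and functors that preserve filtered colimits. In both, functors are added by direct sum.

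\begin{thmAB}
Each of the homotopy categories $\Ho\Ab$ and $\Ho\St$ has exactly one cartesian differential structure. It is given by the Johnson--McCarthy directional derivative in the first case and by the Goodwillie derivative in the second.
\end{thmAB}

A cartesian differential structure is only an operation on equivalence classes of functors, subject to a few equations. It is not assumed to act on natural transformations, to preserve exact sequences, or to fix exact functors. The equations nevertheless force the derivative of the free abelian group functor at $0$, in the direction $\ZZ$, to be $H\ZZ\otimes H\ZZ$. They also force the derivative of the additive functor $X\mapsto H\pi_0X$ of spectra to vanish.

The proof begins by differentiating the evaluation functor $(F,X)\mapsto F(X)$, which makes any derivative natural in $F$. A Yoneda argument then reduces the problem to endofunctors of a single category. In the stable case the main difficulty is to show that the derivative is exact. We deduce this from Serre's theorem that the stable stems are finite and contain torsion at every prime.

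The closest earlier result we know is Lemay's uniqueness theorem for models of differential linear logic \cite{Le}. There the category of linear maps and its exponential comonad are given in advance. Here the class of maps that are their own derivatives has to be determined.

\subsection{Tangent bundles of homotopy theories}
For unstable $\infty$-categories even the tangent spaces are unknown at the outset. In Goodwillie calculus, the tangent space to $\cC$ at $X$ is declared to be the stabilization $\Sp(\cC_{/X})$. We show that this choice is nearly forced.

By a \emph{tangent bundle} we mean an endofunctor $T$ of the $\infty$-category $\Cg$ of compactly generated $\infty$-categories, with the five structure maps of a tangent category and some of their identities. We require that tangent spaces exist and that $T(\cC^K)\simeq(T\cC)^K$, so that a tangent vector to a diagram is a diagram of tangent vectors. See Definition \ref{defn:tangent}. A presentable stable $\infty$-category $\cM$ is \emph{idempotent} if some colimit-preserving functor $\Sp\to\cM$ induces an equivalence $\cM\to\cM\otimes\cM$. These are the stable \emph{modes} of \cite{CSY}.

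\begin{thmC}
Equivalence classes of tangent bundles on $\Cg$ correspond bijectively to equivalence classes of compactly generated idempotent stable $\infty$-categories $\cM$. The tangent bundle corresponding to $\cM$ is given by
\[ T\cC=\Exc\bigl((\cM^\omega)^\op,\cC\bigr),\qquad TF(L)=P_1(F\circ L), \]
and its tangent spaces are $T_X\cC\simeq\Sp(\cC_{/X})\otimes\cM$.
\end{thmC}

Examples of $\cM$ include spectra and their rational, $p$-complete, $E(n)$-local, $K(n)$-local, and $T(n)$-local versions. Thus stability, excision, and chromatic localization all come out of the axioms of differential geometry.

\begin{corD}
Up to equivalence, Goodwillie's tangent bundle is the only one for which the tangent space to $\Sp$ at the origin is equivalent to $\Sp$.
\end{corD}

The proof represents $T$ by an $\infty$-topos. Ching \cite{Ch}, using work of Anel and Lejay \cite{AL}, showed that Goodwillie's tangent bundle is represented by the topos of parametrized spectra. Our Proposition \ref{prop:represent} shows that every tangent bundle has such a description. The idea that a square-zero extension of topoi has a stable kernel is due to Anel, Biedermann, Finster, and Joyal \cite{ABFJ}.

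Our results have two limitations. Theorem \ref{thm:abelian} concerns the enlarged category $\Ab$, and we do not prove it for the smaller category of \cite{BJORT}. Theorem \ref{thm:classification} identifies $T$ as a functor of $\infty$-categories and its structure maps up to homotopy. It neither constructs nor compares the higher coherences of a tangent $\infty$-category.

\subsection{Organization of the paper}
Section \ref{sec:contexts} sets up the two contexts and the axioms. In Section \ref{sec:parameters} we show that every derivative is natural, and Sections \ref{sec:abelian} and \ref{sec:stable} prove the uniqueness theorems. Section \ref{sec:tangent} defines tangent bundles and constructs examples, and Section \ref{sec:classification} classifies them. The representation of $T$ by a topos is proved in Appendix \ref{app}.

\subsection*{Conventions}
We use the language of \cite{HTT,HA} and handle size by a hierarchy of universes. We write $\cS$ for spaces, $\Sp$ for spectra, $\Sph$ for the sphere spectrum, $\cP(K)$ for presheaves on $K$, and $\cC^\omega$ for the compact objects of $\cC$. Compactly generated $\infty$-categories are presentable. A functor is \emph{finitary} if it preserves filtered colimits. We write $\Lex$ for functors that preserve finite limits, $\Exc$ for functors that carry pushouts to pullbacks, and $P_1$ for excisive approximation. If $\cC$ is compactly generated and $\cD$ is presentable, then $\cC\otimes\cD\simeq\Lex((\cC^\omega)^\op,\cD)$.

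\section{Two contexts for functor calculus}\label{sec:contexts}

For a small ordinary additive category $\cA$, let $\cP_\Sigma(\cA)$ be the $\infty$-category of functors $\cA^\op\to\cS$ that preserve finite products. It is the homotopy theory of non-negatively graded complexes of $\cA$-modules, and it is freely generated by $\cA$ under sifted colimits \cite[\S5.5.8]{HTT}.

\begin{defn}
The \emph{abelian context} $\Ab$ has as objects the $\infty$-categories equivalent to some $\cP_\Sigma(\cA)$, and as morphisms the functors that preserve sifted colimits. The \emph{stable context} $\St$ has as objects the compactly generated stable $\infty$-categories, and as morphisms the finitary functors.
\end{defn}

In either context we call the morphisms \emph{admissible}. The \emph{generators} $\cC^g\subset\cC$ are the objects of $\cA$ in the first case and the compact objects in the second. The $\infty$-category of admissible functors is $[\cC,\cD]\simeq\Fun(\cC^g,\cD)$.

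\begin{lem}\label{lem:closed}
Both contexts are cartesian closed, with internal hom $[\cC,\cD]$.
\end{lem}
\begin{proof}
The copowers $\Map(c,-)\cdot d$, for generators $c$ and $d$, corepresent the jointly conservative functors $F\mapsto\Map(d,Fc)$. So they are compact generators of $[\cC,\cD]$. In the abelian context they are also projective, and the mapping spaces between them are discrete. Hence $[\cC,\cD]$ is an object of the context. Finally, a functor of two variables is admissible if and only if it is admissible in each.
\end{proof}

\begin{rmk}
For small abelian categories, a morphism of \cite{BJORT} is a functor $\cB\to\mathrm{Ch}\,\cA$. It determines an admissible functor $\cP_\Sigma(\cB)\to\cP_\Sigma(\cA)$, and composition by Dold--Kan prolongation becomes ordinary composition. We identify functors only when they are \emph{naturally} equivalent. The pointwise equivalence used in \cite{BJORT} is too coarse. The functors $S^2$ and $\Gamma^2$ on finite-dimensional $\mathbb F_2$-vector spaces have isomorphic values, but $H_0D_1S^2=0$ and $H_0D_1\Gamma^2\neq0$.
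\end{rmk}

Every admissible functor splits naturally as $F\simeq F(0)\oplus\bar F$, where $\bar F$ is \emph{reduced}, meaning $\bar F(0)\simeq0$. The cross effect $\CR_2F$ is defined by
\[ \bar F(X\oplus Y)\simeq\bar F(X)\oplus\bar F(Y)\oplus\CR_2F(X,Y). \]
We call $F$ \emph{linear} if it preserves colimits. We call $F$ \emph{diagonal} if $F(X)\simeq H(X,X)$ for an admissible $H$ that is reduced in each variable. The \emph{linearization} of $F$ is
\[ D_1F=\colim_n\Omega^n\bar F\Sigma^n. \]

\begin{lem}\label{lem:D1}
The map $\bar F\to D_1F$ is universal among maps to linear functors. For reduced $G$ there is a natural equivalence $D_1(F\circ G)\simeq D_1F\circ D_1G$. In the abelian context, $D_1F$ is the cofiber of a map $N\to\bar F$, where $N$ is a colimit of diagonal functors.
\end{lem}
\begin{proof}
In the stable context the first two claims are Goodwillie's theorem and the chain rule for first derivatives \cite[\S\S6.1.1, 6.2.1]{HA}.

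In the abelian context, $\Sigma^nX$ is the realization of a simplicial object that vanishes below degree $n$. So $\bar F(\Sigma^nX)$ is $n$-connective. It follows that $D_1F$ is admissible, and that it is the restriction of the Goodwillie derivative to connective objects. For a reduced admissible functor, the properties of being excisive, preserving finite sums, and being linear are equivalent. The first two claims therefore follow from the same references.

For the last claim, let $C_2F(X)=\CR_2F(X,X)$ be the comonad of \cite{JM}, and put $N=|C_2^{\bullet+1}\bar F|$. The map $N\to\bar F$ is an equivalence on $\CR_2$, by the extra degeneracy, so its cofiber is linear. The space of maps from a diagonal functor to a linear one is contractible, because restriction to the diagonal is left adjoint to $\CR_2$. Hence the cofiber has the universal property of $D_1F$.
\end{proof}

\begin{defn}\label{defn:differential}
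A \emph{differential} on either context assigns to each equivalence class of admissible functors $F\colon\cC\to\cD$ an equivalence class of admissible functors $\dd F\colon\cC\times\cC\to\cD$, so that the following hold in the homotopy category:
\begin{enumerate}
\item $\dd(F\oplus G)\simeq\dd F\oplus\dd G$ and $\dd0\simeq0$;
\item $\dd F(V\oplus W;X)\simeq\dd F(V;X)\oplus\dd F(W;X)$ and $\dd F(0;X)\simeq0$;
\item $\dd\pi(V;X)\simeq\pi(V)$ if $\pi$ is an identity or a product projection;
\item $\dd\langle F,G\rangle\simeq\langle\dd F,\dd G\rangle$;
\item $\dd(F\circ G)(V;X)\simeq\dd F(\dd G(V;X);G(X))$;
\item $\dd\dd F((Z,0);(0,X))\simeq\dd F(Z;X)$.
\end{enumerate}
It is a \emph{cartesian differential structure} \cite{BCS,CC} if in addition $\dd\dd F((Z,W);(V,X))$ is symmetric in $V$ and $W$.
\end{defn}

The existence statement of \cite{BJORT,BBC} takes the following form.

\begin{prop}\label{prop:existence}
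The formula $\nabla F(V;X)=D_1(F(X\oplus-))(V)$ defines a cartesian differential structure on both contexts.
\end{prop}
\begin{proof}
Axioms (i)--(iv) are immediate. If $F_X$ is the reduced part of $F(X\oplus-)$, then $(F\circ G)_X\simeq F_{G(X)}\circ G_X$ naturally in $X$. So (v) follows from Lemma \ref{lem:D1}. Writing $(Z,W)=(Z,0)\oplus(0,W)$ gives
\[ \nabla\nabla F((Z,W);(V,X))\simeq\nabla F(Z;X)\oplus D_1^WD_1^VF(X\oplus V\oplus W), \]
where the superscripts name the variable being linearized. This implies (vi) and the symmetry.
\end{proof}

\section{Differentials with parameters}\label{sec:parameters}

Fix a differential $\dd$ on either context. The axioms say nothing about natural transformations. They do apply, however, to functors that depend on a parameter, and by Lemma \ref{lem:closed} the parameter can be the functor itself.

\begin{prop}\label{prop:Lambda}
There are admissible functors $\Lambda\colon[\cC,\cD]\to[\cC,\cD]$ with the following properties.
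\begin{enumerate}
\item[(a)] $\dd F(V;X)\simeq\Lambda(F(X\oplus-))(V)$, naturally in $V$ and $X$.
\item[(b)] $\Lambda(\id)\simeq\id$, and $\Lambda(F\circ G)\simeq\Lambda F\circ\Lambda G$ naturally in $F$ and in reduced $G$.
\item[(c)] $\Lambda$ preserves finite sums, and so does each functor $\Lambda F$.
\item[(d)] $\Lambda$ annihilates constant functors and diagonal functors.
\item[(e)] $\Lambda\circ\Lambda\simeq\Lambda$.
\end{enumerate}
\end{prop}
\begin{proof}
For an admissible $H\colon\cB\times\cC\to\cD$, form the partial linearization
\[ \mathsf LH(B,V)=\dd H((0,V);(B,0)), \]
as in \cite{CL}. Define $\Lambda$ by $\Lambda F(V)=\mathsf L(\mathrm{ev})(F,V)$, where $\mathrm{ev}\colon[\cC,\cD]\times\cC\to\cD$ is evaluation.

Let $P\colon\cB'\to\cB$ be admissible. Axioms (ii)--(v) show that $\dd(P\times\id)((0,V);(B,0))\simeq(0,V)$. Hence $\mathsf L(H\circ(P\times\id))\simeq\mathsf LH\circ(P\times\id)$. Every $H$ has the form $\mathrm{ev}\circ(P\times\id)$, so
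\begin{equation}\label{eq:param}\tag{$*$}
\mathsf LH(B,V)\simeq\Lambda(H(B,-))(V)\quad\text{naturally in $B$ and $V$.}
\end{equation}

For (a), take $H(X,Y)=F(X\oplus Y)$. Axioms (i), (iii), and (v) give $\mathsf LH(X,V)\simeq\dd F(V;X)$. In particular $\Lambda F(V)\simeq\dd F(V;0)$, and so $\Lambda(\id)\simeq\id$.

For the rest of (b), suppose that $K\colon\cB\times\cC\to\cD$ satisfies $K(B,0)\simeq0$, and let $H\colon\cB\times\cD\to\cE$. By (iii)--(v), the partial linearization of $H(B,K(B,X))$ is $\mathsf LH(B,\mathsf LK(B,V))$. Apply this with $\cB=[\cD,\cE]\times[\cC,\cD]$ and
\[ H((F,G),Y)=F(Y),\qquad K((F,G),X)=\bar G(X), \]
and use \eqref{eq:param}.

For (c), axiom (i) and \eqref{eq:param} give $\Lambda0\simeq0$ and an equivalence $\Lambda(F\oplus G)\simeq\Lambda F\oplus\Lambda G$ that is natural in $(F,G)$. Passing to the summands that are reduced in both variables gives $\CR_2\Lambda\simeq0$. The same argument with (ii) applies to $\Lambda F$.

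For (d), a constant functor factors through the zero category, so it is annihilated by (ii) and (v). If $F(X)=H(X,X)$ is diagonal, then (ii)--(v) give
\[ \Lambda F(V)\simeq\dd H((V,0);0)\oplus\dd H((0,V);0)\simeq\Lambda(H(-,0))(V)\oplus\Lambda(H(0,-))(V)\simeq0. \]

For (e), the chain rule identifies $\mathsf{LL}H(B,V)$ with $\dd\dd H((Z,0);(0,X))$ at $Z=(0,V)$ and $X=(B,0)$. By (vi) this is $\mathsf LH(B,V)$. Now take $H=\mathrm{ev}$ and use \eqref{eq:param}.
\end{proof}

No compatibility among these natural equivalences is claimed, and none will be used. By (c) and (d), the map $\Lambda\bar F\to\Lambda F$ is an equivalence. By (a), uniqueness will follow once we know that $\Lambda\simeq D_1$.

Let $\cU$ be the $\infty$-category of connective $H\ZZ$-modules in the abelian context, and let $\cU=\Sp$ in the stable context. Write $\one\in\cU$ for $H\ZZ$ or $\Sph$ respectively. A generator $c$ of $\cC$ determines linear functors $c\otimes-\colon\cU\to\cC$ and $\hom(c,-)\colon\cC\to\cU$, with $\Omega^\infty\hom(c,-)\simeq\Map(c,-)$.

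\begin{prop}\label{prop:recover}
Suppose that $\Omega^\infty(\Lambda G)(\one)\simeq\Omega^\infty(D_1G)(\one)$, naturally in $G\in[\cU,\cU]$. Then $D_1\circ\Lambda\simeq D_1$ as endofunctors of every $[\cC,\cD]$.
\end{prop}
\begin{proof}
Given $F$ and generators $c\in\cC$ and $d\in\cD$, put $G=\hom(d,-)\circ\bar F\circ(c\otimes-)$. Compute $D_1G$ by Lemma \ref{lem:D1} and $\Lambda G$ by Proposition \ref{prop:Lambda}(b). The hypothesis becomes
\[ \Map(d,D_1F(c))\simeq\Omega^\infty\bigl(\Lambda(\hom(d,-))\circ\Lambda F\circ\Lambda(c\otimes-)\bigr)(\one), \]
naturally in $c$, $d$, and $F$. By Proposition \ref{prop:Lambda}(e), the right-hand side is unchanged up to natural equivalence when $F$ is replaced by $\Lambda F$. Hence $\Map(d,D_1\Lambda F(c))\simeq\Map(d,D_1F(c))$, naturally in all three variables. The claim follows because the restricted Yoneda functor $\cD\to\cP(\cD^g)$ is fully faithful.
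\end{proof}

\section{Uniqueness in abelian functor calculus}\label{sec:abelian}

In the abelian context, $\Lambda$ and each $\Lambda F$ preserve sifted colimits and finite sums. They therefore preserve all colimits, and the hypothesis of Proposition \ref{prop:recover} becomes a question about modules.

\begin{thm}\label{thm:abelian}
The only differential on $\Ab$ is $\nabla$. In particular, $\Ho\Ab$ has exactly one cartesian differential structure.
\end{thm}
\begin{proof}
By Lemma \ref{lem:D1} and Proposition \ref{prop:Lambda}(d), $\Lambda$ inverts the map $\bar G\to D_1G$. So it is enough to check the hypothesis of Proposition \ref{prop:recover} on linear functors $G\colon\cU\to\cU$.

Evaluation at $\one$ identifies these with connective modules over $R=H\ZZ\otimes_{\Sph}H\ZZ$, and the identity functor corresponds to $H\ZZ=H\pi_0R$. The functor that sends $G$ to the underlying spectrum of $(\Lambda G)(\one)$ preserves colimits. It therefore has the form
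\[ G\longmapsto N\otimes_RG(\one) \]
for a connective right $R$-module $N$. Since $\Lambda(\id)\simeq\id$, we have $N\otimes_RH\ZZ\simeq H\ZZ$. In particular $\pi_0N\cong\ZZ$.

A generator of $\pi_0N$ gives a map $R\to N$ whose cofiber $Q$ is connective and satisfies $Q\otimes_RH\ZZ\simeq0$. The lowest non-zero homotopy group of $Q$ would survive in $Q\otimes_RH\ZZ$, so $Q\simeq0$. Thus $(\Lambda G)(\one)\simeq G(\one)$ as spectra, naturally in $G$.

Proposition \ref{prop:recover} now gives $D_1\Lambda\simeq D_1$. Each $\Lambda F$ is linear, so $\Lambda\simeq D_1$. By Proposition \ref{prop:Lambda}(a), $\dd=\nabla$.
\end{proof}

\section{Uniqueness in stable functor calculus}\label{sec:stable}

A finitary functor of stable $\infty$-categories that preserves finite sums need not be exact, as the truncation functor $\tau_{\geq0}$ shows. So in the stable context we have to prove that $\Lambda$ and $\Lambda F$ are exact.

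Call an element of $\pi_1(\Map(X,Y),0)$ \emph{suspending} if its adjoint $\Sigma X\to Y$ is an equivalence. A reduced functor of stable $\infty$-categories is exact if and only if it preserves suspending elements \cite[1.4.2.13]{HA}. Let $t_\cD\in\pi_1\Map(\id,\Sigma)$ be the tautological suspending element in $[\cD,\cD]$.

\begin{lem}\label{lem:exact}
If $\Lambda t_\cD$ is suspending, then $\Lambda\colon[\cC,\cD]\to[\cC,\cD]$ preserves colimits. If $\Lambda t_\cC$ is suspending as well, then $\Lambda$ carries linear functors to linear functors.
\end{lem}
\begin{proof}
For reduced $G$, the tautological element of $\pi_1\Map(G,\Sigma G)$ is $t_\cD\circ G$. The naturality in Proposition \ref{prop:Lambda}(b) identifies its image with $\Lambda t_\cD\circ\Lambda G$, which is suspending. Constant functors are annihilated. So $\Lambda$ is exact, and being finitary it preserves colimits.

If $F$ is linear then $F\circ t_\cC$ is suspending. Hence so is its image $\Lambda F\circ\Lambda t_\cC$. Since $\Lambda t_\cC$ is suspending, it is equivalent to $t_\cC$, and so $\Lambda F$ is exact.
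\end{proof}

\begin{lem}\label{lem:serre}
The element $\Lambda t_\Sp$ is suspending.
\end{lem}
\begin{proof}
By Proposition \ref{prop:Lambda}(b), $\Lambda\Sigma$ is a self-equivalence of $\Sp$, with inverse $\Lambda\Omega$. So $\Lambda\Sigma\simeq\Sigma^n$ for some integer $n$, and $\sigma=\Lambda t_\Sp$ is an element of
\[ \pi_1\Map(\id,\Sigma^n)\cong\pi_{1-n}\Sph. \]

Since $\Lambda$ preserves finite sums, it induces maps of connective mapping spectra. On endomorphisms of $\id$ this is a map $\Sph\to\Sph$ that preserves $1$, so it is homotopic to the identity. For $k>0$, every $\alpha\in\pi_k\Sph=\pi_k\Map(\id,\id)$ is a composition product $\beta\cdot t_\Sp$ with $\beta\in\pi_{k-1}\Map(\Sigma,\id)$. Applying $\Lambda$ gives $\alpha=\Lambda\beta\cdot\sigma$. Thus $\sigma$ divides every element of $\pi_*\Sph$ of positive degree.

By Serre \cite{Se}, the group $\pi_k\Sph$ is finite for $k\neq0$, and $\pi_{2p-3}\Sph$ has an element of order $p$ for each prime $p$. If $n\neq1$ then $\sigma$ has finite order, and this order would annihilate all the positive stems. That is impossible, so $n=1$ and $\sigma$ is an integer. Multiplication by $\sigma$ is surjective on the finite group $\pi_{2p-3}\Sph$, so $p$ does not divide $\sigma$. Hence $\sigma=\pm1$.
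\end{proof}

\begin{lem}\label{lem:counit}
The functor $\Lambda$ inverts the counit $\Sigma^\infty\Omega^\infty\to\id$.
\end{lem}
\begin{proof}
By the last two lemmas, $\Lambda$ preserves colimits in $[\Sp,\Sp]$. We factor the counit as $\Sigma^\infty\Omega^\infty\to\tau_{\geq0}\to\id$ and treat the two maps in turn.

Let $\mathcal N\subset[\Sp,\Sp]$ be the localizing subcategory generated by the constant functor $\Sph$ and the diagonal functors $\Sigma^\infty(\Map(K,-)\wedge\Map(K',-))$, for finite spectra $K$ and $K'$. It is annihilated by $\Lambda$. Its generators corepresent $G\mapsto G(0)$ and $G\mapsto\CR_2G(K,K')$, so its right orthogonal consists of the functors $G$ that preserve finite sums.

For such $G$, both $\Map(\tau_{\geq0},G)$ and $\Map(\Sigma^\infty\Omega^\infty,G)$ are identified with $\Map(\Omega^\infty,\Omega^\infty G)$. For the first of these we use that a product-preserving functor from an additive $\infty$-category to spaces lifts uniquely to connective spectra \cite[\S C.1.5]{SAG}. The cofiber of $\Sigma^\infty\Omega^\infty\to\tau_{\geq0}$ is therefore left orthogonal to all such $G$. So it lies in $\mathcal N$, and $\Lambda$ inverts the first map.

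For the second map, let $H(X)=H\pi_0X$. We claim that $\Lambda H\simeq0$. Put
\[ F=H\ZZ\otimes\Sigma^\infty\Omega^\infty H. \]
Then $F(X)$ is the Eilenberg--Mac\,Lane spectrum of the free abelian group on $\pi_0X\smallsetminus\{0\}$. Let $F(2)\colon F\to F$ be induced by multiplication by $2$ on $X$, and consider
\[ u=F(2)-2\cdot\id_F. \]
The map $F(2)$ sends each basis element to a basis element or to zero, so it does not increase the $\ell^1$-norm. Hence $u$ is injective on $\pi_0$, and $\tau_{\geq0}\circ\fib(u)\simeq0$.

On the other hand, Proposition \ref{prop:Lambda}(b) identifies $\Lambda(F(2))$ with $(\Lambda F)(\Lambda2)$, and this is multiplication by $2$ by Proposition \ref{prop:Lambda}(c). So $\Lambda u\simeq0$, and $\Lambda F$ is a retract of $\fib(\Lambda u)\simeq\Lambda\fib(u)$. It follows that
\[ \Lambda F\simeq\Lambda(\tau_{\geq0}\circ F)\simeq\Lambda\tau_{\geq0}\circ\Lambda F \]
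is a retract of $\Lambda\tau_{\geq0}\circ\Lambda\fib(u)\simeq\Lambda(\tau_{\geq0}\circ\fib(u))\simeq0$.

By the first part of the proof and Proposition \ref{prop:Lambda}(b), we get $\Lambda(H\ZZ\otimes H)\simeq\Lambda F\simeq0$. Since $H$ is an $H\ZZ$-module, its bar resolution puts it in the localizing subcategory generated by $H\ZZ\otimes H$. This proves the claim.

By Proposition \ref{prop:Lambda}(b), $\Lambda$ also annihilates each $\Sigma^{-n}H\Sigma^n$. So it inverts $\tau_{\geq0}\to\tau_{\geq-n}$ for all $n\geq0$. The colimit of these maps is $\tau_{\geq0}\to\id$.
\end{proof}

\begin{thm}\label{thm:stable}
The only differential on $\St$ is $\nabla$. In particular, $\Ho\St$ has exactly one cartesian differential structure.
\end{thm}
\begin{proof}
As a localizing subcategory, $[\cC,\cD]$ is generated by the constant functors and the composites
\[ E_{c,d}=(d\otimes-)\circ\Sigma^\infty\Omega^\infty\circ\hom(c,-), \]
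with $c$ and $d$ compact. The map $E_{c,d}\to D_1E_{c,d}$ is induced by the counit. So $\Lambda$ inverts it, by Lemma \ref{lem:counit} and Proposition \ref{prop:Lambda}(b). Since $D_1$ preserves colimits, we conclude that $\Lambda\simeq\Lambda D_1$ on $[\cC,\cD]$ whenever $\Lambda$ preserves colimits there.

This applies to $[\Sp,\Sp]$. The linear endofunctors of $\Sp$ are the functors $Y\otimes-$. The functor $Y\mapsto\Lambda(Y\otimes-)(\Sph)$ preserves colimits and fixes $\Sph$, so it is equivalent to the identity. Thus $(\Lambda G)(\Sph)\simeq(D_1G)(\Sph)$, naturally in $G$. Proposition \ref{prop:recover} now gives $D_1\Lambda\simeq D_1$ on every $[\cC,\cD]$.

For arbitrary $\cD$, it follows that $D_1\Lambda t_\cD$ is suspending. The source and target of $\Lambda t_\cD$ are self-equivalences of $\cD$, hence linear, so $\Lambda t_\cD$ is itself suspending. By Lemma \ref{lem:exact}, $\Lambda$ always preserves colimits and linear functors. Therefore
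\[ \Lambda\simeq\Lambda D_1\simeq D_1\Lambda D_1\simeq D_1D_1\simeq D_1, \]
and $\dd=\nabla$ by Proposition \ref{prop:Lambda}(a).
\end{proof}

\begin{rmk}
The symmetry of mixed partial derivatives was not used in either theorem. For functors it is a consequence of the other six axioms.
\end{rmk}

\section{Tangent bundles}\label{sec:tangent}

Let $\Cg$ be the $\infty$-category of compactly generated $\infty$-categories and finitary functors. It is cartesian closed, with $[\cC,\cD]\simeq\Fun(\cC^\omega,\cD)$. In this section we define the structures to be classified and give examples.

Let $T\colon\Cg\to\Cg$ preserve finite products, and let $0\colon\id\to T$ be a natural transformation. There are natural maps
\[ \Map(\cB\times\cC,\cD)\to\Map(T\cB\times T\cC,T\cD)\to\Map(\cB\times T\cC,T\cD). \]
By the Yoneda lemma they define functors $[\cC,\cD]\to[T\cC,T\cD]$, naturally in $\cC$, $\cD$, and the pair $(T,0)$. Thus $T$ acts on diagrams of functors. For a small $\infty$-category $K$, applying this to the diagram of evaluation functors $K\to[\cC^K,\cC]$ gives a comparison functor $T(\cC^K)\to(T\cC)^K$.

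\begin{defn}
The pair $(T,0)$ is \emph{diagrammatic} if $T$ preserves finite products and $T(\cC^K)\to(T\cC)^K$ is an equivalence for all $\cC$ and $K$.
\end{defn}

From now on ``topos'' means $\infty$-topos. A functor is \emph{algebraic} if it preserves colimits and finite limits, and $\Alg$ denotes the $\infty$-category of these. For a topos $\cX$, put
\[ T_\cX\cC=\Alg([\cC,\cS],\cX)\simeq\Lex((\cC^\omega)^\op,\cX)\simeq\cC\otimes\cX, \]
where the first equivalence is \cite[6.1.5.2]{HTT}. The first description is functorial for finitary functors of $\cC$ and for algebraic functors of $\cX$. Note that $T_\cS=\id$.

\begin{prop}\label{prop:represent}
Let $(T,0)$ be diagrammatic. Then $T$ preserves adjunctions in $\Cg$, the $\infty$-category $\cX=T\cS$ is a topos, and $T\simeq T_\cX$. If $\alpha\colon T\to T'$ is a natural transformation of diagrammatic functors with $\alpha\circ0\simeq0'$, then $\alpha_\cS$ is algebraic and $\alpha$ is given by composition with $\alpha_\cS$.
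\end{prop}

The proof is in Appendix \ref{app}. Composites and pullbacks of diagrammatic functors are again diagrammatic, so the proposition applies to all the maps in the next definition.

\begin{defn}\label{defn:tangent}
A \emph{tangent bundle} on $\Cg$ is a diagrammatic pair $(T,0)$ with natural transformations
\[ p\colon T\to\id,\qquad +\colon T\times_{\id}T\to T,\qquad \ell\colon T\to TT,\qquad c\colon TT\to TT, \]
where each pullback $T\cC\times_\cC T\cC$ is assumed to be compactly generated. They are required to satisfy the following conditions.
\begin{enumerate}
\item[(T1)] $p\circ0\simeq\id$ and $+\circ\langle\id,0p\rangle\simeq\id\simeq+\circ\langle0p,\id\rangle$.
\item[(T2)] $\ell\circ0\simeq T0\circ0$, \ $c\circ T0\simeq0_T$, \ $c\circ0_T\simeq T0$, and $c\circ\ell\simeq\ell$.
\item[(T3)] For each $X\in\cC$, the fiber $\cV=T_X\cC$ of $p$ over $X$ is compactly generated, and $\iota\colon\cV\to T\cC$ is finitary. There is an equivalence $e\colon\cV\times\cV\to T\cV$ with
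\[ p\circ e\simeq\mathrm{pr}_1,\qquad e(-,z)\simeq0_\cV,\qquad T\iota\circ e(z,-)\simeq\ell\circ\iota, \]
where $z=0(X)\in\cV$ and $0_\cV\colon\cV\to T\cV$ is the zero section.
\end{enumerate}
An \emph{equivalence} of tangent bundles is a natural equivalence that commutes up to homotopy with $0$, $p$, $+$, $\ell$, and $c$.
\end{defn}

Conditions (T1) and (T2) are among the axioms of a tangent category. Condition (T3) holds in any cartesian tangent category whose tangent spaces exist and are preserved by $T$: it is the universality of the vertical lift, restricted to the fiber over $X$. See \cite{CC,BBC}. Goodwillie's tangent bundle $\cC\mapsto\Exc(\cS_*^{\mathrm{fin}},\cC)$ is an example, by \cite{BBC}. We do not assume that $+$ has inverses or that it is related to coproducts.

For an $\infty$-category $\cM$, let $\Fam(\cM)$ be the $\infty$-category of pairs $(A,E)$, where $A$ is a space and $E\colon A\to\cM$ is a functor. Such $\infty$-categories are studied as topoi in \cite{Ho}. For a topos $\cX$, write $A\mapsto\underline A$ for the unique algebraic functor $\cS\to\cX$.

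\begin{lem}\label{lem:fam}
Let $p\colon\cX\to\cS$ be an algebraic functor that is left adjoint to $A\mapsto\underline A$, and let $\cM\subset\cX$ be its fiber over the point. Then $\cX\simeq\Fam(\cM)$ over $\cS$.
\end{lem}
\begin{proof}
By descent, the $\infty$-category of pairs $(A,X\to\underline A)$ is equivalent to $\Fam(\cX)$. The pairs for which $pX\to A$ is an equivalence correspond to $\Fam(\cM)$. By adjointness, they also form an $\infty$-category equivalent to $\cX$.
\end{proof}

Now let $\cM$ be compactly generated and stable, and put
\[ \cR=(\cM^\omega)^\op,\qquad \cX_\cM=\Exc(\cR,\cS). \]
The localization $P_1\colon\Fun(\cR,\cS)\to\cX_\cM$ is left exact \cite[6.1.1.10]{HA}, so $\cX_\cM$ is a topos. Evaluation at $0\in\cR$ satisfies the hypothesis of Lemma \ref{lem:fam}, and its fiber is $\Lex(\cR,\cS)\simeq\cM$. So $\cX_\cM\simeq\Fam(\cM)$.

Write $T^\cM$ for $T_{\cX_\cM}$. Then $T^\cM\cC\simeq\Exc(\cR,\cC)$. This is compactly generated, being a localization of $\Fun(\cR,\cC)$ that is closed under filtered colimits. The algebraic functor $P_1$ induces a natural transformation $\Fun(\cR,-)\to T^\cM$, and its naturality says that
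\[ T^\cM F(L)\simeq P_1(F\circ L). \]
In particular, $T^\cM F$ is composition with $F$ whenever $F$ preserves pullbacks. Applying this to projections and evaluation functors shows that $T^\cM$ is diagrammatic.

An idempotent $\cM$ has a symmetric monoidal structure for which the multiplication $\cM\otimes\cM\to\cM$ is an equivalence. Every colimit-preserving endofunctor of $\cM$ is then given by tensoring with an object \cite[\S4.8.2]{HA}. The formulas in the next proof are adapted from \cite{BBC}, where the role of $\cR$ is played by finite pointed spaces.

\begin{prop}\label{prop:examples}
If $\cM$ is compactly generated, stable, and idempotent, then $T^\cM$ is a tangent bundle, and $T^\cM_X\cC\simeq\Sp(\cC_{/X})\otimes\cM$.
\end{prop}
\begin{proof}
Since the multiplication is an equivalence, $\cR$ is closed under $\otimes$. Identify $T^\cM T^\cM\cC$ with the functors $\cR\times\cR\to\cC$ that are excisive in each variable. The zero section is the inclusion of constant functors, and we set
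\begin{align*}
pL&=L(0), & (L+L')(r)&=L(r)\times_{L(0)}L'(r),\\
\ell L(r,s)&=L(r\otimes s), & cL(r,s)&=L(s,r).
\end{align*}

To see that these are natural in $\cC$, it suffices to check that they are algebraic when $\cC=\cS$. This is clear for $p$ and $c$. We have $\cX_\cM\times_\cS\cX_\cM\simeq\cX_{\cM\times\cM}$, and $+$ is restriction along the diagonal $\cR\to\cR\times\cR$. Restriction along an exact functor commutes with $P_1$, so $+$ is algebraic. So is $\ell$, because $\otimes$ is exact in each variable. Conditions (T1) and (T2) follow from the formulas.

The fiber over $X$ is
\[ \cV=\Lex(\cR,\cC_{/X})\simeq\cC_{/X}\otimes\cM\simeq\Sp(\cC_{/X})\otimes\cM, \]
which is compactly generated and stable. Splitting off the value at $0$ gives
\[ T^\cM\cV\simeq\cV\times\Lex(\cR,\cV)\simeq\cV\times(\cV\otimes\cM). \]
The restriction $\cV\to\cV\otimes\cM$ of $\ell$ is right adjoint to the action of $\cM$ on $\cV$. That action is an equivalence, and (T3) follows.
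\end{proof}

\section{The classification of tangent bundles}\label{sec:classification}

Throughout this section $T$ is a tangent bundle, $\cX=T\cS$, and $\cM=T_*\cS$ is the tangent space at the one-point space. Thus $\cM$ is a full subcategory of the topos $\cX$. By Proposition \ref{prop:represent}, the structure maps at $\cS$ are algebraic, and the zero section is $A\mapsto\underline A$. We first identify $\cX$ and then the structure maps.

\begin{lem}\label{lem:zero}
In every tangent space $\cV$, the object $z$ is a zero object.
\end{lem}
\begin{proof}
A terminal object of $\cV$ is a right adjoint of $\cV\to*$. Since $T$ preserves adjunctions and $T*\simeq*$, the zero section $\cV\to T\cV$ preserves terminal objects. By (T3), if $v$ is terminal in $\cV$ then $(v,z)$ is terminal in $\cV\times\cV$. So $z$ is terminal. The argument for initial objects is the same.
\end{proof}

\begin{lem}\label{lem:split}
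There is an equivalence $\cX\simeq\Fam(\cM)$ over $\cS$.
\end{lem}
\begin{proof}
Let $X\in\cX$ and $A=pX$. For a map of spaces $f\colon A\to B$, let $M_f$ be the fiber over $f$ of
\[ p\colon\Map(X,\underline B)\to\Map(A,B). \]
By Lemma \ref{lem:fam}, it is enough to show that each $M_f$ is contractible. For identity maps this is Lemma \ref{lem:zero}. So there is an essentially unique $\eta\colon X\to\underline A$ over the identity, and $\underline f\eta$ is a point of $M_f$.

Since $T(\cS^{[1]})\simeq\cX^{[1]}$, each $g\in M_f$ is a tangent vector to $\cS^{[1]}$ at $f$. In that tangent space, the space of maps from $g$ to the zero vector $\underline f$ is the space of paths from $g$ to $\underline f\eta$ in $M_f$. By Lemma \ref{lem:zero}, this space is contractible for every $g$. So $M_f$ is contractible.
\end{proof}

\begin{lem}\label{lem:stable}
The $\infty$-category $\cM$ is stable.
\end{lem}
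\begin{proof}
It is pointed by Lemma \ref{lem:zero}. Since $p$ is algebraic, $\cM$ is closed in $\cX$ under finite limits, pushouts, and geometric realizations.

The functor $+\colon\cM\times\cM\to\cM$ preserves products and pushouts, and has unit $*$. The pair $(E,E')$ is both the product and the wedge of $(E,*)$ and $(*,E')$. Hence $E+E'\simeq E\times E'$, and the canonical map $E\vee E'\to E\times E'$ is an equivalence.

Pull back the equivalence $E\vee E\to E\times E$ along the diagonal. Colimits in $\cX$ are universal, so the result is the counit $\Sigma\Omega E\to E$. The counit is therefore an equivalence. Thus $\Omega\colon\cM\to\cM$ is fully faithful, and each $E\in\cM$ is a connected object of $\cX$.

Since $\cM$ is semiadditive, $E$ is a commutative monoid object. Being connected, it is a group object. So $E\simeq\Omega BE$ in the topos $\cX$, and the bar construction $BE$ lies in $\cM$. Hence $\Omega$ is an equivalence, and $\cM$ is stable by \cite[1.4.2.27]{HA}.
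\end{proof}

\begin{lem}\label{lem:idempotent}
Let $\cE$ be a compactly generated stable $\infty$-category. Suppose that $\cE\otimes\cE\simeq\cE$ and that the symmetry of $\cE\otimes\cE$ is homotopic to the identity. Then $\cE$ is idempotent.
\end{lem}
\begin{proof}
Work in the homotopy category of presentable stable $\infty$-categories. There $\cE$ is dualizable \cite[\S D.7.2]{SAG}. Let $\eta\colon\Sp\to\cE\otimes\cE^\vee$ and $\epsilon\colon\cE^\vee\otimes\cE\to\Sp$ be duality maps, and put $f=\eta\otimes\cE$ and $g=\cE\otimes\epsilon$. Then $gf=\id$.

Duality gives a bijection between endomorphisms of $\cE\otimes\cE^\vee\otimes\cE$ and endomorphisms of $\cE^{\otimes3}$. Under it, both $fg$ and the identity correspond to permutations of the three factors. By hypothesis all such permutations are equal. So $fg=\id$, and $f$ is an equivalence.

Then $f\otimes\cE^\vee$ is an equivalence, so $\eta$ exhibits $\cE\otimes\cE^\vee$ as idempotent. Finally, $\cE\simeq\cE\otimes\cE\otimes\cE^\vee\simeq\cE\otimes\cE^\vee$.
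\end{proof}

\begin{thm}\label{thm:classification}
The assignments $T\mapsto T_*\cS$ and $\cM\mapsto T^\cM$ are inverse bijections between equivalence classes of tangent bundles on $\Cg$ and equivalence classes of compactly generated idempotent stable $\infty$-categories.
\end{thm}
\begin{proof}
By Proposition \ref{prop:examples}, $T^\cM_*\cS\simeq\cM$. Conversely, let $T$ be any tangent bundle and let $\cM=T_*\cS$. Lemmas \ref{lem:split} and \ref{lem:stable} give $\cX\simeq\Fam(\cM)\simeq\cX_\cM$ over $\cS$. By Proposition \ref{prop:represent}, we may assume that $T=T^\cM$ with its standard $0$ and $p$, and it suffices to identify $+$, $c$, and $\ell$ at $\cS$.

The topos $\cX_\cM$ is a localization of $\cP(\cM^\omega)$, and the representable presheaves lie in $\cM$. So a colimit-preserving functor out of $\cX_\cM$ is determined by its restriction to $\cM$. In particular, $+\colon\cX_{\cM\times\cM}\to\cX_\cM$ is determined by its restriction to $\cM\times\cM$. That restriction is the product, by the proof of Lemma \ref{lem:stable}. So $+$ is the standard addition.

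The topos $T\cX=\cX\otimes\cX$ is the coproduct of two copies of $\cX$ among topoi and algebraic functors \cite[4.8.1.19]{HA}. The two inclusions are restriction along the projections $\cR\times\cR\to\cR$, and these are $T0$ and $0_T$. By (T2), $c$ interchanges them. So $c$ is the standard transposition.

By (T3), $\ell$ restricts to an equivalence
\[ \bar\ell\colon\cM\to T_z\cM=\Lex(\cR,\cM)\simeq\cM\otimes\cM. \]
The target is the full subcategory of $T\cX$ consisting of functors that are reduced in each variable, and $c$ acts on it as the symmetry of the tensor product. Since $c\circ\bar\ell\simeq\bar\ell$, this symmetry is homotopic to the identity. By Lemma \ref{lem:idempotent}, $\cM$ is idempotent.

Choose a unit for $\cM$. The composite of $\bar\ell$ with the multiplication is a self-equivalence of $\cM$, so it is $\lambda\otimes-$ for an invertible object $\lambda$. For the standard vertical lift, $\lambda$ is the unit. An invertible object $\mu$ acts on $\Fam(\cM)$ over $\cS$, and so defines an automorphism of $T$. Transporting the structure along it preserves $0$, $p$, $+$, and $c$, and replaces $\lambda$ by
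\[ \mu\otimes\mu\otimes\lambda\otimes\mu^{-1}\simeq\mu\otimes\lambda. \]
Taking $\mu=\lambda^{-1}$ makes $\bar\ell$ standard, and $\bar\ell$ determines $\ell$. So $T$ is equivalent to $T^\cM$ as a tangent bundle. Since the unit was arbitrary, this also shows that $T^\cM$ does not depend on its choice.
\end{proof}

\begin{cor}\label{cor:goodwillie}
A tangent bundle on $\Cg$ is equivalent to Goodwillie's if and only if $T_0\Sp\simeq\Sp$. Every tangent bundle has stable tangent spaces, and these vanish on every compactly generated ordinary category.
\end{cor}
\begin{proof}
We have $T^\cM_0\Sp\simeq\Sp\otimes\cM\simeq\cM$, and for Goodwillie's tangent bundle this tangent space is $\Sp$. So the first statement follows from Theorem \ref{thm:classification}. The second follows from the formula $T^\cM_X\cC\simeq\Sp(\cC_{/X})\otimes\cM$, since the stabilization of an ordinary category is zero.
\end{proof}

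\appendix

\section{Proof of Proposition \ref{prop:represent}}\label{app}

Let $(T,0)$ be diagrammatic and let $\cX=T\cS$. The idea is that a tangent vector acts on the functions $\cC\to\cS$ and is determined by this action.

\begin{lem}\label{lem:local}
The functor $T$ preserves adjunctions in $\Cg$, and each functor $[\cC,\cD]\to[T\cC,T\cD]$ is algebraic. If $\alpha\colon T\to T'$ is as in Proposition \ref{prop:represent}, then each component of $\alpha$ is algebraic.
\end{lem}
\begin{proof}
The functors $[\cC,\cD]\to[T\cC,T\cD]$ are natural in $\cC$ and $\cD$. So they make $T$ a $2$-functor on the homotopy $2$-category, and $T$ preserves adjunctions.

Under the equivalence $T(\cD^K)\simeq(T\cD)^K$, the functor $T$ carries the diagonal $\cD\to\cD^K$ to the diagonal. It therefore carries the left adjoint $\colim\colon\cD^K\to\cD$, with its unit, to the colimit functor of $T\cD$. If $K$ is finite, the right adjoint $\lim$ is finitary, and the same applies to it. A $K$-diagram in $[\cC,\cD]$ is a finitary functor $\cC\to\cD^K$, and its colimit or limit is the composite with the corresponding adjoint. This proves the second claim.

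Finally, $\alpha$ is $2$-natural, by the naturality of our construction in $(T,0)$. So it commutes with the comparison functors and with these adjunctions.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:represent}]
By Lemma \ref{lem:local}, the transpose of $[\cC,\cS]\to[T\cC,\cX]$ is a functor
\[ \Phi_\cC\colon T\cC\to\Alg([\cC,\cS],\cX),\qquad \Phi_\cC(\xi)(F)=TF(\xi). \]
It is natural in $\cC$ and in $(T,0)$. We show that it is an equivalence. The description of $\alpha$ then follows by naturality.

Suppose first that $\cC=\cS^K$. We have $[\cC,\cS]=\cP((\cC^\omega)^\op)$, and $(\cC^\omega)^\op$ is freely generated by $K$ under finite limits and retracts. Hence the restriction functor
\[ \rho\colon\Alg([\cS^K,\cS],\cX)\to\cX^K \]
is fully faithful. The composite $\rho\Phi_\cC$ is the comparison functor $T(\cS^K)\to\cX^K$, which is an equivalence. So $\rho$ and $\Phi_\cC$ are both equivalences. An arbitrary $\cC$ is a retract in $\Cg$ of $\cP(\cC^\omega)$, so $\Phi_\cC$ is an equivalence in general.

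It remains to show that $\cX$ is a topos. Choose a regular cardinal $\kappa$ such that the full subcategory $K$ of $\kappa$-compact objects is dense in $\cX$ and closed under finite limits. Since $\rho$ is an equivalence, the inclusion $K\to\cX$ extends to an algebraic functor $g\colon[\cS^K,\cS]\to\cX$.

The maps inverted by $g$ form a strongly saturated class of small generation \cite[5.5.4.16]{HTT}, and this class is stable under pullback. Localizing the presheaf topos $[\cS^K,\cS]$ at it therefore gives a topos $\cY$ \cite[6.2.1.1]{HTT}. The functor $g$ factors through a conservative algebraic functor $\cY\to\cX$.

By conservativity, $K\to\cY$ preserves finite limits. So it extends to an algebraic functor $\cP(K)\to\cY$ \cite[6.1.5.2]{HTT}. The composite $\cP(K)\to\cX$ is the colimit-preserving extension of the inclusion, which is an accessible localization because $K$ is dense. We have just shown that it is left exact, so $\cX$ is a topos.
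\end{proof}

\end{document}
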